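# Taylor complexes collapse, and the Hom-complex dichotomy for infinite templates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that the Hom-complexes into a finite simplicial complex either have only contractible components or realize every finite homotopy type. We strengthen both alternatives: either all components are collapsible, or the barycentric subdivision of every finite complex is obtained by collapsing a Hom-complex. We also prove a dichotomy for complexes and relational structures of arbitrary cardinality, answering a question of Meyer. In particular, every connected simplicial complex with an idempotent Taylor polymorphism is contractible, with no finiteness assumption. Three examples rule out natural further strengthenings.

## 1. Introduction

### Definitions

A *complex* is a family of finite sets (faces) that contains ∅ and is closed under subsets. Connected complexes have at least one vertex. A finite subset of a product of complexes is a face if all its projections are faces. An *elementary collapse* deletes two nonempty faces τ ⊊ τ′, where τ′ is the only face properly containing τ. We write K ↘ L if a sequence of elementary collapses leads from K to L. A complex is *collapsible* if it collapses to a vertex. The barycentric subdivision of C is sd C.

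A *template* B is a complex or a relational structure, of any cardinality. An *instance* (A, α, ρ) consists of an object A of the same kind, a finite nonempty set α of elements of A, and a partial map ρ from A to B. It is *finite* if A is finite. Let Sol(A, α, ρ) ⊆ B^α be the set of restrictions to α of homomorphisms A → B that extend ρ.

For R ⊆ B^α, let Box(R) be the complex on R in which a finite set F is a face if its *box* $\prod_{v\in\alpha}\{f(v):f\in F\}$ is contained in R. Meyer's Hom-complex [M] is
$$\operatorname{Hom}^{SC}_{\alpha,\rho}(A,B)=\operatorname{Box}(\operatorname{Sol}(A,\alpha,\rho)).$$
When B is a complex, he also considers $\operatorname{Hom}_{\alpha,\rho}(A,B)$, the subcomplex of B^α induced on Sol(A, α, ρ).

A *polymorphism* is a homomorphism t: Bⁿ → B. It is *idempotent* if t(x,…,x) = x for all x. We say that t is *Taylor at the pair* (a,b) if

> for every i ≤ n there are u, v ∈ {a,b}ⁿ with uᵢ = a, vᵢ = b and t(u) = t(v).

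A *Taylor operation* is an idempotent operation for which such equations hold as identities in a and b. Call B *locally Taylor* if for every pair of elements some idempotent polymorphism is Taylor at that pair. For finite B this is equivalent to having a Taylor polymorphism (Lemma 1).

### Previous results

Taylor [T] showed that a continuous Taylor operation forces abelian fundamental groups. It does not force contractibility, as the circle shows. Larose and Zádori [LZ2] proved that a finite connected poset with a monotone Taylor operation has trivial homotopy groups. Under stronger hypotheses, such as near-unanimity, they had obtained dismantlability [LZ1]. Schnider and Weber [SW] proved a topological dichotomy for Boolean templates.

The best general result known to me is the following.

**Theorem (Meyer [M, Theorem 3.1 and §9.2]).** *Let B be a finite complex or a finite idempotent structure. If B has a Taylor polymorphism, then all components of all its Hom-complexes are contractible. Otherwise every finite complex is homotopy equivalent to the Hom-complex of a finite instance.*

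Meyer and Opršal [MO] gave another approach to the first half, which also uses finiteness. In [M, §9.6], Meyer shows that locally finite complexes with a Taylor polymorphism have contractible components, and asks whether a version of the dichotomy holds for infinite structures.

### New results

**Theorem A.** *Let B be a finite template.*

1. *If B has a Taylor polymorphism, then every component of every $\operatorname{Hom}^{SC}_{\alpha,\rho}(A,B)$ is **collapsible**.*
2. *Otherwise, for every finite complex C there is a finite instance such that $\operatorname{Hom}^{SC}_{\alpha,\rho}(A,B)$ **collapses onto a copy of sd C**.*

**Theorem B.** *Let B be a template of **arbitrary cardinality**.*

1. *If B is locally Taylor, then every component of every $\operatorname{Hom}^{SC}_{\alpha,\rho}(A,B)$ is contractible. The same holds for directed unions of such complexes with fixed α.*
2. *Otherwise, every finite complex C is, as a space, a retract of some $\operatorname{Hom}^{SC}_{\alpha,\rho}(A,B)$. Moreover, C is homotopy equivalent to a directed union of such complexes with fixed α.*

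*If B is a locally finite complex, then in case 2 the conclusion of Theorem A(2) holds.*

So Meyer's dichotomy holds verbatim for locally finite complexes. It holds for all templates once infinite instances and directed unions are admitted. Section 6 shows that neither of these two changes can be omitted.

Both theorems rest on the following result.

**Theorem C.** *Every connected locally Taylor complex is contractible. If it is finite, it is collapsible.*

Collapsibility is strictly stronger than contractibility, as the dunce hat shows. In Theorem C it cannot be replaced by non-evasiveness, the next standard strengthening (Example 1).

Apart from standard topology, the proofs of Theorems A–C use one external result, the Absorption Theorem of Barto and Kozik. It is stated in Section 4 and is needed only for collapsibility.

## 2. Algebraic preliminaries

All algebras are idempotent, and Sg denotes the generated subuniverse. An algebra is *locally Taylor* if for each pair of elements some term is Taylor at that pair. We regard a template as an algebra whose operations are its idempotent polymorphisms.

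For terms s and s′ of arities n and m, put
$$s*s'=s\big(s'(x_{11},\dots,x_{1m}),\dots,s'(x_{n1},\dots,x_{nm})\big).$$
The variables of s₁ ∗ ⋯ ∗ sᵣ are indexed by tuples (j₁,…,jᵣ). Idempotence gives the following rule.

(★) If $y_{j_l}$ is substituted for each variable (j₁,…,jᵣ), the result is $s_l(y_1,y_2,\dots)$.

In particular, every finite subset of Sg(X) lies in e(X,…,X) for a single term e.

A *projective quotient* in an algebra U is a surjection h: D → {0,1} from a subuniverse D such that every term s has a coordinate i with h(s(x₁,…,xₙ)) = h(xᵢ) for all x₁,…,xₙ ∈ D.

Part (a) below localizes an argument of Taylor [T]. Part (b) is the standard way of removing powers, also used in [M].

**Lemma 1.**

(a) *U is locally Taylor if and only if it has no projective quotient.*

(b) *Subalgebras of finite powers of a locally Taylor algebra are locally Taylor.*

(c) *A finite locally Taylor algebra has a Taylor term.*

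*Proof.* (a) If h is a projective quotient and h(a) ≠ h(b), then no term is Taylor at (a,b).

Conversely, suppose no term is Taylor at (a,b). Then a ≠ b, and every term t has a *good* coordinate i: for u, v ∈ {a,b}ⁿ, the equation t(u) = t(v) implies uᵢ = vᵢ.

Let D = Sg(a,b). We seek a map h with h(a) = 0 and h(b) = 1, together with a suitable coordinate for each term. By Tychonoff's theorem, it suffices to satisfy the required equations for finitely many terms s₁,…,sᵣ and finitely many argument tuples.

Let E ⊆ D be a finite set containing a, b and all arguments and values involved. Choose a term e and tuples uˣ over {a,b} with e(uˣ) = x for all x ∈ E, taking uᵃ and uᵇ constant. Let (i₁,…,iᵣ,i) be a good coordinate of t = s₁ ∗ ⋯ ∗ sᵣ ∗ e. For x ∈ E, put h(x) = 0 if $u^x_i=a$, and h(x) = 1 otherwise.

Suppose $y=s_l(x_1,\dots,x_n)$ with all these elements in E. Substitute for each variable (j₁,…,jᵣ,j) of t the value $u^{x_{j_l}}_j$, or alternatively the value $u^y_j$. Both substitutions give y, so they agree at the good coordinate. This says $h(y)=h(x_{i_l})$.

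(b) The assertion for subalgebras is clear. Let h be a projective quotient defined on D ≤ U × U′. If h is nonconstant on some fibre {y : (x,y) ∈ D}, then that fibre gives a projective quotient in U′. Otherwise h factors through the first projection and gives one in U. Now use (a) and induction.

(c) By (b), some term is Taylor at the pair formed by the two projections in $U^{U\times U}$. It is a Taylor term of U. ∎

For sets σ₁,…,σₙ, write s(σ₁,…,σₙ) = {s(x₁,…,xₙ) : xⱼ ∈ σⱼ}. A complex K with vertices in U is *compatible* with U if s(σ₁,…,σₙ) ∈ K for all terms s and all σⱼ ∈ K. The terms then restrict to polymorphisms of K. So K is locally Taylor if U is.

By (★), if σ is a face of a compatible complex, then every finite subset of Sg(σ) is a face.

## 3. Contractibility without finiteness

A *walk* of length ℓ in K is a sequence x₀,…,x_ℓ with {xᵢ,xᵢ₊₁} ∈ K for all i. Repetitions are allowed. The edge-path groupoid Π(K) consists of walks modulo two moves:

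- inserting or deleting a repetition;
- interchanging segments (x,y,z) and (x,x,z) when {x,y,z} ∈ K.

Its vertex groups are the fundamental groups of K.

The projections give an isomorphism Π(Kⁿ) ≅ Π(K)ⁿ. Surjectivity follows by padding walks to equal length. For injectivity, note that products of faces are faces. Hence each step in Kⁿ splits into steps that change one coordinate, and steps in different coordinates commute. Every walk is therefore equivalent to the walk that traverses its n projections one after another. The class of that walk depends only on the classes of the projections.

Thus a polymorphism t induces a functor $t_*:\Pi(K)^n\to\Pi(K)$.

**Proposition 2.** *A connected locally Taylor complex K is simply connected.*

*Proof.* We show by induction on ℓ that every closed walk of length ℓ, at any base point, is trivial. This is clear for ℓ ≤ 2.

Let ℓ ≥ 3 and k = ⌈ℓ/2⌉ < ℓ. After padding, the class of the walk is γ = [P][Q]⁻¹, where P and Q are walks of length k from a vertex a to a vertex b. Let t be an n-ary idempotent polymorphism that is Taylor at (a,b). Then
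$$\gamma=t_*(\gamma,\dots,\gamma)=\gamma_1\cdots\gamma_n,\qquad \gamma_i=t_*(1_a,\dots,\gamma,\dots,1_a),$$
where γ is in position i.

Fix i, and choose u, v ∈ {a,b}ⁿ with uᵢ = a, vᵢ = b and t(u) = t(v). For j ≠ i, choose a walk Wⱼ of length k from uⱼ to vⱼ: a constant walk, P, or the reverse of P. The walks
$$t(W_1,\dots,P,\dots,W_n)\quad\text{and}\quad t(W_1,\dots,Q,\dots,W_n)$$
run from t(u) to t(v). They are therefore closed and of length k, so both are trivial by induction.

The first times the inverse of the second is $t_*(1_{u_1},\dots,\gamma,\dots,1_{u_n})$. This is conjugate to γᵢ, by means of walks from a to uⱼ in the coordinates j ≠ i. Hence every γᵢ is trivial, and so is γ. ∎

For the higher homotopy groups we use a simplicial path space, in the spirit of [G]. Its fibres are again locally Taylor, which makes an induction possible.

**Proof of the first assertion of Theorem C.** We prove by induction on d ≥ 1 that *all* connected locally Taylor complexes are d-connected. Whitehead's theorem then finishes the proof. Proposition 2 is the case d = 1. Assume the statement for d, and let K be connected and locally Taylor, with base vertex o.

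*The path complex.* The vertices of 𝒫 are the infinite walks p = (p₀,p₁,…) that are eventually constant at o. A finite set F of them is a face if {pⱼ, pⱼ₊₁ : p ∈ F} ∈ K for every j. The map ε(p) = p₀ is simplicial.

The idempotent polymorphisms of K act coordinatewise on these walks, and 𝒫 is compatible with the resulting algebra. This algebra is locally Taylor by Lemma 1(b), since any two walks equal o outside finitely many coordinates.

*𝒫 is contractible.* Define simplicial maps Tⱼ by $(T_jp)_i=p_{\max(i,j)}$. For each face F, the set TⱼF ∪ Tⱼ₊₁F is a face, so Tⱼ ≃ Tⱼ₊₁. The map T₀ is the identity, and on any finite subcomplex Tⱼ is constant for large j. So all maps from spheres into 𝒫 are null-homotopic, and 𝒫 is contractible.

*The fibres are connected.* For a nonempty face σ of K, let $\mathcal P_\sigma$ be the subcomplex induced on {p : p₀ ∈ Sg(σ)}. It is compatible, hence locally Taylor.

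Let Eⱼp be p with its j-th entry repeated. Then {Eⱼp, Eⱼ₊₁p} is a face, and Eⱼp = p for large j. So inserting a repetition does not change the component of p in $\mathcal P_\sigma$. The second move on walks follows an edge of $\mathcal P_\sigma$. Since K is simply connected, all walks starting at a fixed v ∈ σ therefore lie in one component. Finally, for any vertex p of $\mathcal P_\sigma$ we have {v,p₀} ∈ K, so E₀p and (v,p₀,p₁,…) span a face. Thus $\mathcal P_\sigma$ is connected, and by induction it is d-connected.

*Conclusion.* If τ ⊆ σ then $\mathcal P_\tau\subseteq\mathcal P_\sigma$. Extending cell by cell, we obtain a continuous map s from the (d+1)-skeleton of K to 𝒫 that sends each simplex σ into $\mathcal P_\sigma$.

Both ε∘s and the inclusion of the skeleton send σ into the full simplex on Sg(σ). These full simplices are contractible subcomplexes of K and increase with σ. So the two maps are homotopic, again by extension cell by cell (the carrier lemma).

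Since ε∘s factors through the contractible space 𝒫, the inclusion of the (d+1)-skeleton is null-homotopic. By cellular approximation, K is (d+1)-connected. ∎

## 4. Collapsibility

We first recall a standard fact. If a nonempty face σ has a collapsible link, then deleting all faces containing σ is a collapse. Indeed, add σ to both faces in each elementary collapse of the link. When only a vertex x of the link remains, delete the pair σ, σ ∪ {x}.

**Lemma 3.** *Let L ⊆ K be finite complexes, and let c: K → K be an inclusion-preserving map on faces with c⁻¹(∅) = L. Suppose that for every nonempty value σ of c there is a collapsible complex $D_\sigma$, with no vertices in σ, such that*
$$c^{-1}(\sigma)=\{\sigma\cup\tau:\tau\in D_\sigma\}.$$
*Then K ↘ L.*

*Proof.* Delete these fibres in order of decreasing |σ|. Since c(σ) = σ, every face φ ⊇ σ has c(φ) ⊇ σ. When we reach σ, those with c(φ) ≠ σ have already been deleted. So the link of σ at that moment is $D_\sigma$. ∎

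A subuniverse W *absorbs* U with respect to a term t if t takes values in W whenever at most one of its arguments lies outside W. It is *proper* if ∅ ≠ W ≠ U.

**Absorption Theorem** (Barto–Kozik [BK, Theorem 2.3]). *Let U and U′ be finite algebras in an idempotent variety with a Taylor term. Let R ⊊ U × U′ be a subuniverse that projects onto both factors and is connected as a bipartite graph. Then U or U′ has a proper absorbing subuniverse.*

**Proof of the second assertion of Theorem C.** We use induction on the number of faces of K. A full simplex is collapsible, so assume that K is not one. By Lemma 1(c), K has a Taylor polymorphism. Let U be the vertex set equipped with this operation. By induction, every connected proper subcomplex of K compatible with U is collapsible.

**Step 1: U has a proper absorbing subuniverse.** Let m ≥ 2 be the least size of a non-face, and put
$$R=\{((x_1,\dots,x_{m-1}),y):\{x_1,\dots,x_{m-1},y\}\in K\}.$$
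This is a proper subuniverse of $U^{m-1}\times U$ that projects onto both factors. It is connected, because K is connected and adjacent vertices y, y′ are both related to (y,…,y).

So some finite power of U has a proper absorbing subuniverse. For such a subuniverse of U × Uʲ, either its projection to U is proper and absorbing, or one of its fibres is proper and absorbing in Uʲ. By induction on the exponent, U has a proper subuniverse W that absorbs with respect to some n-ary term t. Fix this t.

**Step 2: absorbing subcomplexes.** For compatible complexes L ⊆ M, say that L *absorbs* M if L has a vertex and t(σ₁,…,σₙ) ∈ L whenever all σⱼ lie in M and at most one lies outside L.

As usual, absorption preserves connectivity:

(†) If L absorbs M and M is connected, then L is connected.

To see this, let x, y be vertices of L, and let w run along a walk in M from x to y. Then t(y,…,y,w,x,…,x) runs along a walk in L. Doing this in positions 1,…,n in turn joins x to y in L.

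The subcomplex induced on W absorbs K. So we may choose a **maximal proper subcomplex L that absorbs K**. By (†) and induction, L is collapsible. It remains to prove K ↘ L.

Let k+1 ≥ 1 be the least size of a face in K∖L. Call the faces of size k+1 in K∖L *bad*.

**Step 3: a face of K lies in L if and only if it contains no bad face.** Let L′ consist of the faces all of whose subsets of size at most k+1 lie in L. Then L ⊆ L′ ⊊ K. For any term s, we have:

(‡) Every subset of s(σ₁,σ₂,…) of size at most r lies in s(τ₁,τ₂,…) for some τⱼ ⊆ σⱼ of size at most r.

Taking r = k+1 shows that L′ is compatible and absorbs K. By maximality, L′ = L.

**Step 4: every face has a witness.** Call a vertex x a *witness* for σ ∈ K if
$$\sigma\cup\{x\}\in K\quad\text{and}\quad \eta\cup\{x\}\in L\ \text{ for all }\eta\subseteq\sigma\text{ with }|\eta|\le k.$$
The faces that have a witness form a subcomplex L⁺. It contains L, since a nonempty face of L is witnessed by any of its vertices.

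If xⱼ witnesses σⱼ for each j, then s(x₁,x₂,…) witnesses s(σ₁,σ₂,…), by (‡) with r = k. So L⁺ is compatible. For s = t, the same argument works when one σᵢ is an arbitrary nonempty face of K: choose any xᵢ ∈ σᵢ and use that L absorbs K. So L⁺ absorbs K. By maximality, L⁺ = K or L⁺ = L.

Suppose that L⁺ = L. If k = 0, connectivity gives an edge {v,x} of K with {v} ∉ L and {x} ∈ L. Then x witnesses {v}, a contradiction.

Now let k ≥ 1, and fix a bad face σ. All its proper subsets lie in L. We claim that
$$\{t(p_0),\dots,t(p_k)\}\in L\qquad\text{for all }p_0,\dots,p_k\in\sigma^n.\tag{1}$$
Call a coordinate j *full* if {p₀(j),…,p_k(j)} = σ. We use induction on the number of full coordinates. If there is at most one, (1) holds because L absorbs K.

Otherwise, let j₀ ≠ j₁ be full. Define q ∈ σⁿ by q(j₁) = p₁(j₁) and q(j) = p₀(j) for j ≠ j₁. Replace any one pᵢ by q.

- No new coordinate becomes full.
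- If i ≠ 0, then j₀ is no longer full, since p₀(j₀) occurs twice among its k+1 entries.
- If i = 0, then j₁ is no longer full, since p₁(j₁) occurs twice.

By induction, $\{t(p_l):l\ne i\}\cup\{t(q)\}\in L$ for every i. Also, t(p₀),…,t(p_k) and t(q) all lie in the face t(σ,…,σ). Hence t(q) witnesses the face in (1), which therefore lies in L⁺ = L. This proves (1).

Taking for p₀,…,p_k the k+1 constant tuples gives σ ∈ L, a contradiction. Hence L⁺ = K.

**Step 5: the collapse.** Let c(φ) be the union of the bad faces contained in φ. The map c preserves inclusions and satisfies c∘c = c. By Step 3, c⁻¹(∅) = L. For a nonempty value σ of c, put
$$D_\sigma=\{\tau:\ \sigma\cup\tau\in K,\ \text{ and }\eta\cup\tau\in L\text{ for all }\eta\subseteq\sigma\text{ with }|\eta|\le k\}.$$
This is a subcomplex of L, and it has a vertex by Step 4.

Idempotence gives η ∪ s(τ₁,τ₂,…) ⊆ s(η∪τ₁, η∪τ₂, …) for every set η. It follows that $D_\sigma$ and the star {τ : σ ∪ τ ∈ K} are compatible, and that $D_\sigma$ absorbs the star. The star is a cone, so $D_\sigma$ is connected by (†). By induction, it is collapsible.

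We check the remaining hypotheses of Lemma 3.

- Each v ∈ σ lies in a bad face β ⊆ σ. Taking η = β∖{v} shows that v is not a vertex of $D_\sigma$.
- Let $\tau\in D_\sigma$. A (k+1)-subset of σ ∪ τ that meets τ has at most k elements in σ, so it lies in L. Thus c(σ ∪ τ) = c(σ) = σ.
- Let c(φ) = σ and τ = φ∖σ. If η ⊆ σ and |η| ≤ k, then every (k+1)-subset of η ∪ τ meets τ, so it is not bad. By Step 3, η ∪ τ ∈ L. Thus $\tau\in D_\sigma$.

Lemma 3 gives K ↘ L. ∎

## 5. Proofs of Theorems A and B

### The locally Taylor case

Each set Sol(A, α, ρ) is a subuniverse of B^α, and so is any directed union of such sets. The box of a finite set is finite, so Box commutes with directed unions.

For a subuniverse R of B^α, the complex Box(R) is compatible. Indeed, the box of s(F₁,…,Fₙ) is obtained by applying s to the boxes of the Fⱼ. Lemma 1(b) and Theorem C now give A(1) and B(1).

If B is a complex, then B and $\operatorname{Hom}_{\alpha,\rho}(A,B)$ are also compatible. So the conclusions of A(1) and B(1) hold for these complexes too.

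### The other case

Suppose that B is not locally Taylor. By Lemma 1(c), this includes the situation of A(2). By Lemma 1(a), there is a projective quotient h on D = Sg(a,b) with h(a) = 0 and h(b) = 1.

No idempotent polymorphism can act as the majority operation on {a,b}. Prescribing those values on {a,b}³ and on the diagonal of A = B³ therefore gives an instance with no solutions. This handles the complex C with no vertices.

Now let C have vertex set V ≠ ∅. Following the idea of [SW], we encode C by a Boolean relation. Let R ⊆ {0,1}^V be the set of nonempty faces of C, viewed as characteristic vectors.

**Box(R) collapses onto sd C.** A nonempty family F ⊆ R is a face of Box(R) exactly when ⋂F ≠ ∅ and ⋃F ∈ C. Let c(F) consist of those members of F that are incomparable, under inclusion, with some other member. The map c preserves inclusions, and c⁻¹(∅) is the complex of chains, sd C.

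The fibre over a nonempty value I consists of the faces I ∪ T, where T is a chain whose members are comparable with every member of I. Such a T is disjoint from I. These sets T form a cone with apex u = ⋃I. Indeed, each member of T either contains all members of I or is contained in one of them, so it is comparable with u. Adding u changes neither the union nor the intersection of I ∪ T. Cones are collapsible, so Lemma 3 applies.

**Lifting to B.** Put
$$S=\{s\in D^V:h\circ s\in R\},\qquad S_0=S\cap\{a,b\}^V.$$
Since h is a projective quotient, S is a subuniverse of B^V. Clearly Box(S₀) ≅ Box(R).

Let r: S → S₀ be the retraction defined by h∘r(s) = h∘s. A finite set F ⊆ S is a face of Box(S) if and only if r(F) is a face of Box(S₀). This has three consequences.

(i) If S₀ ⊆ S′ ⊆ S, then r retracts Box(S′) onto Box(S₀). Hence C is, as a space, a retract of Box(S′).

(ii) For every face F of Box(S), the set F ∪ r(F) is a face. So r is a deformation retraction, and Box(S) ≃ C.

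(iii) If S is finite, delete the vertices s ∈ S∖S₀ one at a time. At each stage the link of s is a cone with apex r(s). So Box(S) ↘ Box(S₀), which collapses onto a copy of sd C.

**Realization by instances.** Let {s₁,…,sₙ} be a finite set with S₀ ⊆ {s₁,…,sₙ} ⊆ S. The columns (s₁(v),…,sₙ(v)), for v ∈ V, are distinct because R contains all singletons. Let α ⊆ Bⁿ be the set of these columns, identified with V. Define ρ on the diagonal by ρ(x,…,x) = x.

The homomorphisms Bⁿ → B extending ρ are exactly the n-ary idempotent polymorphisms. Therefore
$$\operatorname{Sol}(B^n,\alpha,\rho)=\operatorname{Sg}(s_1,\dots,s_n).\tag{2}$$
These sets form a directed family with union S, so (i) and (ii) prove B(2). If B is finite, let s₁,…,sₙ list all of S. Then (iii) proves A(2).

**Locally finite complexes.** Let B be a locally finite complex. Define m(x,y,z) = y if y and z lie in one component and x lies in another, and m(x,y,z) = x otherwise. This is a projection on each component of B³, hence an idempotent polymorphism. If a and b lay in different components, m would be the majority operation on {a,b}. So they lie in the same component.

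Balls about a in the graph metric are finite subuniverses. Hence D and S are finite. Take the instance in (2) whose solution set is S.

Let Aⱼ be the finite subcomplex of Bⁿ induced on the ball of radius j about (a,…,a). For large j it contains α. Only finitely many homomorphisms Aⱼ → B agree with ρ, since their images lie in the ball of radius j about a. The sets $\operatorname{Sol}(A_j,\alpha,\rho|_{A_j})$ are thus finite, decreasing, and contain S. So they stabilize.

By König's lemma, each element of the stable set extends to the whole component of (a,…,a), in agreement with ρ. It extends to the other components by the first projection. So the stable set is S, and (iii) gives the conclusion of A(2). ∎

## 6. Limits to further strengthening

### Example 1: a Taylor complex that is not non-evasive

A finite complex is *non-evasive* if it is a single vertex, or if some vertex has non-evasive link and deletion. Non-evasive complexes are collapsible. We construct a finite connected complex with a Taylor polymorphism in which no vertex has a contractible link.

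Take a finite cubic bipartite graph Γ of girth greater than 30. Call its two classes points and lines, and identify each line with its three neighbouring points. A perfect matching assigns to each line one of its points, its *head*. Add a new vertex ∞. For each point x, let Gₓ consist of ∞ and the heads of the three lines through x. Note that x ∈ Gₓ.

Let K be the complex generated by the lines and the sets Gₓ. It is connected. Define a commutative idempotent operation as follows: x·x = x; if x ≠ y lie on a line, then x·y is its head; otherwise x·y = ∞. Such an operation is Taylor.

We check that σ·τ is a face for all generators σ and τ. If σ is a line, let $T_\sigma$ be its star in Γ. If σ = Gₓ, let $T_\sigma$ be the union of the two paths of length 2 from x to the other points of Gₓ. The points of the tree $T_\sigma$ are those of σ, and it contains the head of each of its lines.

Call a line ℓ *connecting* if it contains distinct points y ∈ σ and y′ ∈ τ. Apart possibly from ∞, the set σ·τ consists of the common points of σ and τ and the heads of the connecting lines. The union of $T_\sigma$, $T_\tau$ and all these paths y–ℓ–y′ has components of diameter at most 12. By the girth assumption it is a forest. There are three cases.

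- *No common point.* The two trees are disjoint, so there is at most one connecting line. Thus σ·τ ⊆ {z,∞} for some point z.
- *Exactly one common point z.* Every connecting line passes through z, since otherwise its neighbour on the path to z would be a second common point. Thus $\sigma\cdot\tau\subseteq G_z$.
- *At least two common points.* The trees share a path y–ℓ–y′, which forces σ, τ ∈ {ℓ, Gₓ} for a single x ∈ ℓ. If σ = τ = ℓ, the product is ℓ. Otherwise all connecting lines lie in $T_\sigma\cup T_\tau$ and so pass through x. Thus σ·τ ⊆ Gₓ.

So the operation is a polymorphism.

Each point z is the head of a line {z,x,x′}. In the link of z, the edge {x,x′} is a maximal face and lies on the cycle x, x′, ∞. So this link has nonzero first homology. If there are N points, the link of ∞ consists of N edge-disjoint triangles on N vertices, and has Euler characteristic −N. No link is contractible.

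### Example 2: Theorem B needs infinite instances

Let c(x,y) ∈ 𝔽₂ be the edge indicator of the countable random graph, with c(x,x) = 0. Let B have as faces the finite sets on which c(x,y) + c(y,z) + c(z,x) = 0 identically. We show that some finite instance has a non-contractible component, but that no finite instance has the circle as a homotopy retract.

*A non-contractible component.* Let A be a 2-simplex, α its vertex set and ρ = ∅. On the edges of the Hom-complex, define
$$\omega\big((x,y,z),(x',y',z')\big)=c(x,y)+c(y,x').$$
Within a box of solutions this equals c(x,z) + c(z,x′), so it does not depend on y. Hence ω is a coboundary on every face, and therefore a cocycle. For any triangle of the random graph, the three constant triples form a cycle on which ω sums to 1. So H¹ with coefficients in 𝔽₂ is nonzero.

*No circle.* Let X be the Hom-complex of any finite instance, and let γ be a loop at a vertex p in a finite subcomplex Y. For each tuple in the box of each face of Y, choose an extension to a homomorphism A → B that extends ρ. Let F be a finite set containing the images of all these extensions.

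The extension property of the random graph gives a map f: F³ → B with f(x,x,x) = x and
$$c(f(x_1,x_2,x_3),f(y_1,y_2,y_3))=\textstyle\sum_j c(x_j,y_j).$$
This is an edge-minority operation, as in [BP]. Applied to three chosen extensions, f gives another homomorphism extending ρ. So f induces a simplicial map Y³ → X that is the inclusion on the diagonal.

In a chosen extension g, replace g(v) by f(g(v),p(v),p(v)) for any set of elements v ∈ α. This changes no value c(g(v),g(v′)) and no value prescribed by ρ. Therefore G ∪ f(G,p,p) is a face of X for every face G of Y. So q ↦ f(q,p,p) is homotopic to the inclusion, relative to p. The same holds in the other two positions.

In π₁(X,p) we obtain $\gamma=f_*(\gamma,\gamma,\gamma)=\gamma^3$. Every element has order at most 2, so the circle is not a homotopy retract of X.

### Example 3: Theorem B needs retracts or directed unions

Let the vertices of B be the measurable functions [0,1] → {1,2,3}, modulo null sets. A finite set is a face if at almost every point its members take at most two values. An ultrafilter on the measure algebra gives a simplicial retraction of B onto the constant functions, which form a hollow triangle. By Theorem C, B is not locally Taylor.

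We show that no Hom-complex into B has exactly two components, even for infinite A. Let R = Sol(A, α, ρ) be nonempty. View its elements as functions from [0,1] to the finite set Q = {1,2,3}^α. The set R is closed under patching along countable measurable partitions.

For each q ∈ Q, patching gives an element of R whose q-level set $X_q$ has maximal measure. This set contains, up to a null set, the q-level set of every element of R. Put $R_x=\{q:x\in X_q\}$. Patching again shows that R consists of all measurable f with f(x) ∈ Rₓ almost everywhere. Likewise, a finite set is a face of Box(R) exactly when its values form a face of Box(Rₓ) almost everywhere.

Suppose that Box(Rₓ) is connected for almost every x. Then any f, g ∈ R are joined by a walk of length |Q|, chosen separately on each of the finitely many sets on which (Rₓ, f(x), g(x)) is constant. So Box(R) is connected.

Otherwise, there is a set E of positive measure on which Rₓ is constant and contains elements q, q′ in different components of Box(Rₓ). For measurable E′ ⊆ E, take an element of R that equals q on E′ and q′ on E∖E′. Sets E′ that differ by positive measure give different components. So Box(R) has infinitely many components.

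Thus no single instance realizes the homotopy type of two points.
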